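\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{quest*}{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}

\title[Divisible extensions and induced removal]{Divisible extensions of nilsequences and induced arithmetic removal over the integers}
\author{Claude}
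\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $d\geq 2$ and let $\mH$ be any family of colored linear patterns, possibly infinite. We prove that a coloring of $[N]^d$ in which every pattern of $\mH$ has density $o(1)$ can be changed at $o(N^d)$ points so that no pattern of $\mH$ remains (Theorem \ref{main}). For $d=1$ the same holds for all translation invariant families, such as families of colored arithmetic progressions (Theorem \ref{interval}). We show that it fails for general families when $d=1$, and that in finite cyclic groups it fails even for a finite family of colored progressions. Induced removal lemmas were previously known in vector spaces over finite fields. The proof passes to an extension of a nilsequence in which roots can be extracted, a step that resembles a construction of Shalom.
\end{abstract}
\maketitle

\section{Introduction}
Removal lemmas say that a structure with few copies of a pattern is close to a structure with none. The arithmetic removal lemma was proved for one linear equation by Green \cite{Gr}, and for systems by Kr\'al', Serra and Vena \cite{KSV} and Shapira \cite{Shap}. In these results copies are destroyed by deleting points. This paper concerns the \emph{induced} problem, in which every point must receive a color. Here a change that destroys one copy may create another. For graphs this problem was solved by Alon, Fischer, Krivelevich and Szegedy \cite{AFKS} and, for infinite families, by Alon and Shapira \cite{AS}.

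Throughout, $[N]=\{1,\dots,N\}$ and the number of colors $r$ is fixed.

\begin{defn}[Patterns]
A \emph{pattern} $H$ consists of distinct non-zero linear forms $\psi_1,\dots,\psi_\ell$ in $k$ variables with integer coefficients, whose only common zero in $\mathbb{Q}^k$ is $0$, together with colors $c_1,\dots,c_\ell\in[r]$. It is \emph{translation invariant} if some $v\in\Z^k$ satisfies $\psi_i(v)=1$ for all $i$.

Let $D$ be a finite subset of an abelian group $G$ and let $\chi:D\to[r]$. A \emph{copy} of $H$ in $\chi$ is a tuple $x\in G^k$ such that $\psi_i(x)\in D$ and $\chi(\psi_i(x))=c_i$ for all $i$. It is \emph{proper} if the points $\psi_i(x)$ are distinct. The \emph{density} $t(H,\chi)$ is the number of copies divided by $|D|^k$. We call $\chi$ \emph{$\mH$-free} if it has no copy of any $H\in\mH$.
\end{defn}

In the groups $\F_p^n$, induced removal was proved for certain patterns of complexity one by Bhattacharyya, Grigorescu and Shapira \cite{BGS}, for translation invariant patterns by Bhattacharyya, Fischer, Hatami, Hatami and Lovett \cite{BFHHL}, and for all patterns of complexity one by Fox, Tidor and Zhao \cite{FTZ}. The general result is due to Tidor and Zhao \cite{TZ}.

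\begin{thm}[Induced removal in vector spaces]\label{TZthm}
Let $p$ be a prime, let $\mH$ be a family of patterns over $\F_p$ and let $\varepsilon>0$. There are a finite $\mH_0\subseteq\mH$ and $\delta>0$ with the following property. If $\chi:\F_p^n\to[r]$ has $t(H,\chi)<\delta$ for all $H\in\mH_0$, then after changing $\chi$ at no more than $\varepsilon p^n$ points, no $H\in\mH$ has a copy with $x_1,\dots,x_k$ linearly independent.
\end{thm}

These works leave open what happens in groups other than vector spaces, and in particular in the integers. As far as we know, this was open even for general families of colored three-term progressions. Our main result is the following.

\begin{thm}[Induced removal in integer lattices]\label{main}
Let $d\geq 2$, let $\mH$ be a family of patterns and let $\varepsilon>0$. There are a finite $\mH_0\subseteq\mH$ and $\delta>0$ such that, for every $N$, every $\chi:[N]^d\to[r]$ with $t(H,\chi)<\delta$ for all $H\in\mH_0$ differs from an $\mH$-free coloring at no more than $\varepsilon N^d$ points.
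\end{thm}

There is no restriction on the complexity of the patterns. Proportional forms such as $x,2x$ are allowed, and all copies are removed, proper or not. Pulling a coloring back under a surjection $\Z^2\to\Z$ gives the next result.

\begin{thm}[Induced removal in intervals]\label{interval}
Theorem \ref{main} holds for $d=1$ if all patterns in $\mH$ are translation invariant.
\end{thm}

Sampling random configurations for each $H\in\mH_0$, and rejecting when one of them is a copy, gives an application to property testing.

\begin{cor}[Testability]
In the settings of Theorems \ref{main} and \ref{interval}, being $\mH$-free is testable with one-sided error, with a number of queries independent of $N$.
\end{cor}

The hypothesis in Theorem \ref{interval} cannot be dropped, and the interval cannot be replaced by a cyclic group.

\begin{thm}[Counterexamples]\label{counter} Let $r=2$.
\begin{enumerate}
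\item Theorem \ref{main} is false for $d=1$, for an infinite family of patterns with forms $x_1,\ x_2,\ q(x_1-x_2)$.
\item There are a finite family $\mH$ of colored $16$-term arithmetic progressions and, for $n\geq2$, colorings $\chi_n$ of $\Z/(17\cdot2^n)\Z$ such that $t(H,\chi_n)\leq 2^{5-n}$ for all $H\in\mH$, but at least $1/8$ of the points must be recolored to remove all proper copies.
\end{enumerate}
\end{thm}

\subsection{Roots in place of splittings}
We describe the method informally. The proofs in $\F_p^n$ use a coarse and a fine algebraic partition. They select one fine atom in each coarse atom, consistently with all linear relations. For linear partitions this amounts to splitting a short exact sequence of vector spaces. Over the integers the corresponding sequences need not split. For example, the doubling map on $\R/\Z$ has no homomorphic section.

Shalom \cite{Sh} met an obstruction of this kind in the structure theory of Conze--Lesigne systems. He removed it by replacing the acting group with a torsion free group that maps onto it, and then passing to an extension in which phase polynomials have roots. We do not use his theorems, but torsion freeness and roots also play a role in our argument.

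Given a sequence of counterexamples $\chi_n:[N_n]^d\to[r]$, we form its ultralimit. The ordinary removal lemma repairs the limit outside a null set, and the difficulty is to return to a finite stage $m$. We lift the nilsequences that describe the limit to a nilmanifold $Y$ of polynomial maps, on which every non-singular integer matrix $T$ acts surjectively. Stage $n$ is then a single point $h_n\in Y$. We show that for a positive proportion of matrices $T$, the point $h_n$ with $n$ large is an approximate $T$-th root of $h_m$. Such a $T$ embeds the whole box $[N_m]^d$ linearly in the limit and avoids the null set. This step needs the group to be torsion free. A limit formula (Theorem \ref{formula}) gives the exact law of $Ty$ for each primitive vector $y$, and shows that few points need a new color.

Several ideas are borrowed. Repairing a finite object by sampling from a limit goes back to Lov\'asz and Szegedy \cite{LS}; see also Austin and Tao \cite{AT} and Elek and Szegedy \cite{ES}. Our factorization is a matrix-equivariant form of that of Green and Tao \cite{GTq}, and Altman \cite{Alt} gave a related refinement for patterns that are not translation invariant. Treating each ray as a unit is similar to the projectivization in \cite{TZ}. The counterexamples use a theorem of Besicovitch \cite{Bes} and last-digit colorings like those of Greenfeld and Tao \cite{GrT}.

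Two cases are not decided by our results.
\begin{quest*}
Does Theorem \ref{main} hold for $d=1$ and every \emph{finite} family? Does Theorem \ref{interval} hold in cyclic groups of \emph{prime} order?
\end{quest*}

\section{The nilpotent factor is characteristic}\label{char:sec}
Fix $d\geq2$, a sequence $N_n\to\infty$ and a non-principal ultrafilter on $\N$. All limits in $n$ are taken along this ultrafilter, and ``for most $n$'' means for a set of $n$ in it. Let ${}^*\Z$ be the ultrapower of $\Z$. Let $\Omega\subseteq{}^*\Z^d$ be the ultraproduct of the boxes $[N_n]^d$, with its Loeb probability measure $\mu$. Every measurable set differs from an internal set by a null set. Every bounded measurable function agrees almost everywhere with $y\mapsto\lim f_n(y_n)$ for some uniformly bounded $f_n$ (see \cite{ES}).

We identify a connected, simply connected nilpotent Lie group with its Lie algebra $\fg$. The product is given by the Baker--Campbell--Hausdorff (BCH) formula, and Lebesgue measure is a bi-invariant Haar measure. A \emph{nilmanifold} is a quotient $\fg/\Gamma$ by a lattice. The lattice determines a rational structure on $\fg$.

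\begin{defn}[The nilpotent factor]
A \emph{limit nilsequence} is a function on $\Omega$ of the form
\begin{equation}\label{nilseq}
y\mapsto\lim F(\xi_n(y_n)\Gamma),
\end{equation}
where $\fg/\Gamma$ is a nilmanifold, $F\in C(\fg/\Gamma)$ and the maps $\xi_n:\R^d\to\fg$ are linear. We let $\mZ$ be the $\sigma$-algebra generated by the limit nilsequences and the null sets.
\end{defn}

Taking products of nilmanifolds shows that the limit nilsequences form an algebra. It is closed under conjugation, so it is dense in $L^2(\mZ)$. Taking tori shows that residue classes and the map $y\mapsto\lim y_n/N_n$ are $\mZ$-measurable. For $a\in\N$, replacing $y$ by $ay$ preserves the form (\ref{nilseq}), and preimages of null sets under this dilation are null. Hence
\begin{equation}\label{dilate}
E\in\mZ\quad\Longrightarrow\quad\{y\in\Omega: ay\in E\}\in\mZ .
\end{equation}

Let $\varphi_1,\dots,\varphi_J$ be non-zero, pairwise non-proportional integer forms in $k$ variables whose only common zero is $0$. There are $O(N_n^{dk})$ tuples $x\in(\Z^d)^k$ with all $\varphi_j(x)\in[N_n]^d$. Give each of them mass $N_n^{-dk}$ and let $\lambda$ be the resulting Loeb measure. The image of $\lambda$ under $\varphi_j$ is at most a constant times $\mu$. We can therefore define, for $f_j\in L^\infty(\mu)$,
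$$I(f_1,\dots,f_J)=\int\prod_{j=1}^J f_j(\varphi_j(x))\,d\lambda(x).$$

\begin{prop}[Counting and removal in the limit]\label{char}\text{ }
\begin{enumerate}
\item $I(f_1,\dots,f_J)=I(\E(f_1|\mZ),\dots,\E(f_J|\mZ))$.
\item If $I(1_{E_1},\dots,1_{E_J})=0$, there is a null set $Z\subseteq\Omega$ such that no $x\in({}^*\Z^d)^k$ has $\varphi_j(x)\in E_j\setminus Z$ for all $j$.
\end{enumerate}
\end{prop}
\begin{proof}
Write $\varphi=(\varphi_1,\dots,\varphi_J)$. Let $M$ be an integer $(J-k)\times J$ matrix of full rank with $M\varphi=0$, and choose $Q$ with $Q(\ker M\cap\Z^J)\subseteq\varphi(\Z^k)$. A tuple $y\in(\Z^d)^J$ equals $\varphi(x)$, for a necessarily unique $x$, exactly when $My=0$ and $y\bmod Q$ lies in a certain set of residues.

Choose primes $p_n\in[CN_n,2CN_n]$, with $C\geq2$ so large that on $([N_n]^d)^J$ the equation $My=0$ is equivalent to $My\equiv0\pmod{p_n}$. For large $n$ the solutions over $\F_{p_n}^d$ are parametrized by $\varphi$, and the forms remain pairwise non-proportional modulo $p_n$. Split each function according to residues modulo $Q$. Then $I$ becomes, up to a positive constant, a finite sum of limits of the corresponding averages over $\F_{p_n}^d$.

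For (2) we may assume that the $E_j$ are internal. Apply Theorem \ref{removal} in the field with $p_n^d$ elements, once for each of the finitely many residue tuples. The deleted points form an internal null set.

For (1) it is enough to show that $I$ vanishes when some $f_j$ is orthogonal to $L^2(\mZ)$. The restriction $f=\lim f_n$ of $f_j$ to a residue class is also orthogonal to $L^2(\mZ)$. By Theorem \ref{vonN}, it suffices to show that $\lim\|f_n\|_{U^{J+1}(\F_{p_n}^d)}=0$.

Suppose not. The map $\iota_n(y)=\sum_i y_i(2N_n)^{i-1}$ embeds $[N_n]^d$ in $[(2N_n)^d]$. Both $\iota_n$ and reduction modulo $p_n$ preserve and reflect the relation $y+y'=y''+y'''$ on the box. So $f_n\circ\iota_n^{-1}$, extended by zero, also has $U^{J+1}$ norm bounded below. By Theorem \ref{inverse}, for most $n$ the function $f_n$ correlates with $F_n(a_n^{\iota_n(y)}u_n\Gamma)$ on a fixed nilmanifold. Here the $F_n$ are uniformly bounded and uniformly Lipschitz, and we may take the $u_n$ in a compact set. The functions $F_n(u_n\,\cdot)$ converge uniformly, and $\xi_n(y)=(u_n^{-1}a_nu_n)^{\iota_n(y)}$ is linear in $y$. Thus $f$ correlates with a limit nilsequence, a contradiction.
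\end{proof}

\section{Divisible extensions}\label{ext:sec}
Let $\fg/\Gamma$ be a nilmanifold with lower central series $\fg=\fg_1\supseteq\dots\supseteq\fg_{s+1}=0$. Fix a rational basis adapted to this series and let $\fg_\Z$ be its integer span. Let $\fp_i$ be the space of homogeneous polynomial maps $\R^d\to\fg_i$ of degree $i$. With the pointwise bracket, $\fp=\fp_1\oplus\dots\oplus\fp_s$ is a nilpotent Lie algebra. Let $\fp_\Z$ be the set of maps in $\fp$ with integer coefficients. By the BCH formula, $\Lambda=Q\fp_\Z$ is a lattice in the group $\fp$ whenever $Q$ is sufficiently divisible. For a rational subalgebra $\fh$ we abbreviate $\fh/(\fh\cap\Lambda)$ to $\fh/\Lambda$.

Every real $d\times d$ matrix $U$ defines an endomorphism $p\mapsto p\circ U$ of $\fp$. Integer matrices map $\Lambda$ into itself.

\begin{defn}[Stable algebras and irrational sequences]\label{irr}
A rational subalgebra $\fh\subseteq\fp$ is \emph{stable} if $\fh\circ U\subseteq\fh$ for all real $U$. A sequence $h_n\in\fh$ is \emph{irrational} if there is no non-zero rational Lie homomorphism $\eta:\fh\to\R$ with the following property: for most $n$ and all $i$, each coefficient of degree $i$ of the polynomial $U\mapsto\eta(h_n\circ U)$ is within $O(N_n^{-i})$ of an integer.
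\end{defn}

Let $\fh$ be stable. Using scalar matrices we see that $\fh=\bigoplus_i(\fh\cap\fp_i)$. The nilmanifold $Y=\fh/\Lambda$ is divisible, in the sense that every non-singular integer matrix acts on it surjectively.

For $u\in\R^d$ and $p\in\fh$ define the restriction of $p$ to the line through $u$ by
$$p_u(z)=p(z_1u).$$
Let $\fl$ be the rational subalgebra of maps in $\fh$ that depend only on $z_1$. Then $p\mapsto p_u$ is a homomorphism $\fh\to\fl$, it is the identity on $\fl$ when $u=e_1$, and
\begin{equation}\label{equiv}
(p\circ U)_u=p_{Uu}.
\end{equation}
Choosing $U$ with $Uu=e_1$ shows that $p\mapsto p_u$ is onto for every $u\neq0$. For $u\in\Z^d$ it induces a continuous map $Y\to\fl/\Lambda$.

\begin{defn}[Models]
A \emph{model} consists of a stable algebra $\fh$, a lattice $\Lambda$ as above, an irrational sequence $h_n\in\fh$ and a modulus $q$. We associate with it the space
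$$X=[0,1]^d\times(\Z/q\Z)^d\times\fl/\Lambda,$$
its product probability measure $\nu$, and the maps
$$\pi_n(y)=\big(y/N_n,\ y\bmod q,\ (h_n)_y\Lambda\big),\qquad \pi=\lim\pi_n:\Omega\to X.$$
\end{defn}

\begin{example}
Let $d=2$, and let $\fh$ be the space of real binary quadratic forms. The phase $\alpha_ny_1^2$ is a single point $h_n$ of the torus $Y\cong(\R/\Z)^3$. Its image under $T$ is $\alpha_n(T_{11}y_1+T_{12}y_2)^2$. If the sequence is irrational, these images equidistribute in $Y$. In particular they come as close as we wish to any fixed $h_m$.
\end{example}

\begin{thm}[Existence of divisible extensions]\label{model}
For any finitely many limit nilsequences there is a model such that all of them are functions of $\pi$.
\end{thm}
\begin{proof}
Passing to a product, we may assume that the nilsequences share $\fg/\Gamma$ and $\xi_n\in\fp_1$. Consider factorizations in the group $\fp$, valid for most $n$, of the form
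$$\xi_n=\beta_nh_n\gamma_n .$$
We require that $\beta_n\circ(N_n\mathrm{Id})$ is bounded, that $h_n$ lies in a fixed stable algebra $\fh$, and that $\gamma_n\in q_0^{-1}\fp_\Z$ for a fixed $q_0$. There is such a factorization with $\fh=\fp$. Choose one with $\dim\fh$ minimal, and put $h_n=0$ for the remaining $n$.

We claim that $h_n$ is irrational. Otherwise take $\eta$ as in Definition \ref{irr} and expand in monomials,
$$\eta(p\circ U)=\sum_\alpha\eta_\alpha(p)U^\alpha .$$
Each $\eta_\alpha:\fh\to\R$ is a rational Lie homomorphism, and it vanishes on $\fh\cap\fp_i$ unless $i=|\alpha|$. The algebra
$$\fh'=\bigcap_\alpha\ker\eta_\alpha=\{p\in\fh:\eta(p\circ U)=0\text{ for all }U\}$$
is stable, and it is a proper subalgebra of $\fh$.

Select among the $\eta_\alpha$ a basis of their span. Choose rational dual vectors $v_\alpha\in\fh\cap\fp_{|\alpha|}$. For the selected $\alpha$ write $\eta_\alpha(h_n)=e_{\alpha,n}+z_{\alpha,n}$, where $z_{\alpha,n}\in\Z$ and $e_{\alpha,n}=O(N_n^{-|\alpha|})$. Put
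$$\beta_n'=\sum_\alpha e_{\alpha,n}v_\alpha,\qquad \gamma_n'=\sum_\alpha z_{\alpha,n}v_\alpha,\qquad h_n'=(\beta_n')^{-1}h_n(\gamma_n')^{-1}.$$
Every $\eta_\alpha$ vanishes at $h'_n$, so $h_n'\in\fh'$. By the BCH formula, $\xi_n=(\beta_n\beta_n')h_n'(\gamma_n'\gamma_n)$ is again a factorization of the required form. This contradicts minimality and proves the claim.

It remains to choose $q$ and $\Lambda$. Every lattice commensurable with $\Gamma$ contains $Q\fg_\Z$ for all sufficiently divisible $Q$ \cite[Section 5.4]{CG}. By this fact and the BCH formula, there is $Q'$ such that for $v\in q_0^{-1}\fg_\Z$ the coset $v\Gamma$ depends only on the additive class of $v$ modulo $Q'\fg_\Z$. Put $q=q_0Q'$. Then $y\mapsto\gamma_n(y)\Gamma$ is $q$-periodic and takes values in a fixed finite set. Hence there are rational elements $w_z\in\fg$ such that, for most $n$, we have $\gamma_n(y)\Gamma=w_z\Gamma$ whenever $y\equiv z\pmod q$.

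Choose $\Lambda=Q\fp_\Z$ with $Q\fg_\Z\subseteq w_z\Gamma w_z^{-1}$ for all $z$, and let $\beta=\lim\beta_n\circ(N_n\mathrm{Id})$. For $F\in C(\fg/\Gamma)$ the function
$$(u,z,p\Lambda)\mapsto F\big(\beta(u)\,p(e_1)\,w_z\Gamma\big)$$
is well defined and continuous on $X$. Since $(h_n)_y(e_1)=h_n(y)$, its composition with $\pi$ is (\ref{nilseq}).
\end{proof}

\section{A limit formula for random roots}\label{formula:sec}
Fix a model. For an integer $d\times d$ matrix $T$ put
$$\theta_n(T)=\big(T/N_n,\ T\bmod q,\ (h_n\circ T)\Lambda\big)\in W,$$
where $W=\R^{d\times d}\times(\Z/q\Z)^{d\times d}\times Y$. We give $W$ the product of Lebesgue measure and the two Haar probability measures. We write $(y|t)$ for the matrix with first column $y$ and remaining columns $t$.

\begin{lem}[Equidistribution]\label{equi}
Let $w\in C_c(W)$.
\begin{enumerate}
\item $\lim N_n^{-d^2}\sum_Tw(\theta_n(T))=\int_W w$.
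\item The function $D(y)=\lim N_n^{-d(d-1)}\sum_tw(\theta_n(y_n|t))$ on $\Omega$ agrees almost everywhere with a continuous function of $\pi(y)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from irrationality and Theorem \ref{leibman}.

For (2), let $\fk$ be the kernel of $p\mapsto p_{e_1}$ on $\fh$. This map is a retraction onto $\fl$ that preserves $\fh\cap\Lambda$. So the fibers of $Y\to\fl/\Lambda$ are the orbits of the normal subgroup $\fk$. Write $w=w_1+w_2$, where $w_1$ is the average of $w$ over these fibers. The function $w_1(\theta_n(y|t))$ depends on $h_n$ only through $(h_n)_y\Lambda$. Its sum over $t$ is a Riemann sum, whose limit is a continuous function of $\pi(y)$. We may thus assume that $w$ has mean zero on every fiber.

Consider the rational Lie algebra
$$\fh^{(2)}=\{(p,p')\in\fh\times\fh:p_{e_1}=p'_{e_1}\}$$
with the lattice $\fh^{(2)}\cap(\Lambda\times\Lambda)$, and the polynomial maps
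$$g_n(y,t,t')=\big(h_n\circ(y|t),\ h_n\circ(y|t')\big)\in\fh^{(2)}.$$
We claim that the first alternative of Theorem \ref{leibman} holds for $g_n$. If not, the second gives a non-zero $\eta:\fh^{(2)}\to\R$. As a vector space, $\fh^{(2)}$ is spanned by the pairs $(p,p_{e_1})$ and $(p_{e_1},p)$. By symmetry we may assume that $\eta_1(p)=\eta(p,p_{e_1})$ is non-zero. Now
$$\eta(g_n(y,t,0))=\eta_1(h_n\circ(y|t)),$$
so $\eta_1$ contradicts the irrationality of $h_n$. This proves the claim.

Let $D_n(y)$ be the normalized sum in (2). Expanding the square and applying the claim expresses $\lim N_n^{-d}\sum_{y\in\Z^d}|D_n(y)|^2$ as an integral of $w\otimes\overline w$. In the nilmanifold variables this integral is against the Haar measure of the quotient of $\fh^{(2)}$. That measure is invariant under $\fk\times\fk$, so the integral is zero. Hence $D=0$ almost everywhere.
\end{proof}

Taking first columns in part (1) shows that $\pi$ maps $\mu$ to $\nu$.

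We next define a smoothing operator. Let $U$ be a random real matrix with a continuous density, compactly supported in the open set of matrices that have positive entries, row sums less than $1$ and determinant greater than $1/2$. The identity matrix lies in the closure of this set. Let $\beta\in\fh$ be independent of $U$, with a continuous compactly supported density. For a bounded Borel function $\psi$ on $X$ put
$$K\psi(u,z,p\Lambda)=\E_{U,\beta}\,\psi(Uu,\ z,\ \beta_u\,p\Lambda).$$

\begin{lem}\label{smooth}
The function $K\psi$ is bounded, and it is continuous on $\{u\neq0\}$. If the supports of $U$ and $\beta$ shrink to $\mathrm{Id}$ and $0$, then $K\psi\to\psi$ in $L^1(\nu)$.
\end{lem}
\begin{proof}
Both statements are clear for continuous $\psi$. For fixed $U$ and $\beta$, the map $(u,z,p\Lambda)\mapsto(Uu,z,\beta_up\Lambda)$ sends $\nu$ to a measure at most $2\nu$. So $\|K\psi\|_1\leq2\|\psi\|_1$, and the second statement follows by approximation.

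For $u\neq0$, the maps $U\mapsto Uu$ and $\beta\mapsto\beta_u$ are linear surjections that depend continuously on $u$. Hence $(Uu,\beta_u)$ has a bounded density with bounded support in $\R^d\times\fl$, locally uniformly in $u$. It follows that $|K\psi|\leq C\|\psi\|_1$ on each compact subset of $\{u\neq0\}$, with $C$ independent of $\psi$. The first statement now also follows by approximation.
\end{proof}

A vector in $\Z^d$ is \emph{primitive} if its coordinates have greatest common divisor $1$.

\begin{thm}[Limit formula]\label{formula}
Fix a model, an operator $K$ as above and an index $m$. Put $L=N_m$. There is a random matrix $T\in{}^*\Z^{d\times d}$ with the following properties.
\begin{enumerate}
\item Almost surely $T$ maps $[L]^d$ into $\Omega$. For each null set $Z\subseteq\Omega$, almost surely $T([L]^d)\cap Z=\emptyset$.
\item If $f\in L^\infty(\mu)$ and $\E(f|\pi)=\psi\circ\pi$, then for every primitive $y\in[L]^d$,
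$$\E_T f(Ty)=K\psi(\pi_m(y)).$$
\end{enumerate}
\end{thm}
\begin{proof}
The random point
\begin{equation}\label{target}
\big(U/L,\ \mathrm{Id},\ (\beta\circ L^{-1}\mathrm{Id})\,h_m\Lambda\big)
\end{equation}
of $W$ has a density $w\in C_c(W)$. Let $\sigma$ be the Loeb probability measure on the ultraproduct of the sets $[N_n]^{d\times d}$, and let $\theta=\lim\theta_n$. We give $T$ the law $(w\circ\theta)\,d\sigma$. By Lemma \ref{equi}(1) this is a probability measure, and $\theta(T)$ has the same law as (\ref{target}).

Almost surely, for most $n$, the matrix $T_n$ has positive entries and row sums less than $N_n/L$. Thus $T([L]^d)\subseteq\Omega$. For fixed $y\in[L]^d$, each vector equals $T_ny$ for at most $N_n^{d(d-1)}$ matrices $T_n\in[N_n]^{d\times d}$. So the law of $Ty$ is at most $\|w\|_\infty\mu$. This proves (1).

For (2), first let $f=\psi\circ\pi$. By (\ref{equiv}) and (\ref{target}), the point $\pi(Ty)$ has the same law as
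$$\big(Uy/L,\ y\bmod q,\ \beta_{y/L}\,(h_m)_y\Lambda\big).$$
This gives the formula for such $f$.

It remains to show that $\E_Tf(Ty)=0$ when $\E(f|\pi)=0$. Write $f=\lim f_n$ and extend $f_n$ by zero to $\Z^d$. Since $y$ is primitive, there is $V\in GL_d(\Z)$ with $Ve_1=y$. Right composition with $V$ is a homeomorphism of $W$. Hence there is $w'\in C_c(W)$ with $w(\theta_n(T))=w'(\theta_n(TV))$ for all $n$ and $T$. The first column of $TV$ is $Ty$. Substituting $TV=(y'|t)$ gives
$$\E_Tf(Ty)=\lim N_n^{-d^2}\sum_{y'}f_n(y')\sum_tw'(\theta_n(y'|t))=\int_\Omega fD\,d\mu,$$
where $D$ is the function associated with $w'$ in Lemma \ref{equi}(2). As $D$ is a function of $\pi$, the integral is zero.
\end{proof}

\section{Proof of the induced removal lemma}
\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem fails for $\mH$ and $\varepsilon$. Since $\mH$ is countable, there are colorings $\chi_n:[N_n]^d\to[r]$ such that $t(H,\chi_n)\to0$ for every $H\in\mH$, and no $\chi_n$ can be made $\mH$-free by at most $\varepsilon N_n^d$ changes. We have $N_n\to\infty$, since a coloring that occurs infinitely often in the sequence would be $\mH$-free. Let $\chi:\Omega\to[r]$ be the limit coloring.

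\medskip
\textbf{Step 1: removal in the limit.} A \emph{type} is a map $\tau:A_\tau\to[r]$ defined on a finite non-empty set $A_\tau\subseteq\N$. A point $y$ \emph{has type $\tau$} for a coloring if, for every $a\in A_\tau$, the point $ay$ lies in the domain and has color $\tau(a)$. Let $B_{\tau,n}\subseteq[N_n]^d$ and $B_\tau\subseteq\Omega$ be the sets of points of type $\tau$ for $\chi_n$ and for $\chi$. Put
$$P_\tau=\{\E(1_{B_\tau}|\mZ)>0\}.$$
Up to null sets, this is the smallest set in $\mZ$ that contains $B_\tau$.

Let $H\in\mH$. If two of its forms have a negative ratio, then $H$ has no copies in any box and we discard it. Otherwise its forms fall into classes $\{a\varphi_j:a\in A_j\}$, $1\leq j\leq J$, where $A_j\subseteq\N$ and the $\varphi_j$ are pairwise non-proportional integer forms. The colors of $H$ define types $\tau_j:A_j\to[r]$. A tuple $x$ is a copy of $H$ exactly when $\varphi_j(x)$ has type $\tau_j$ for every $j$. Therefore
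$$I(1_{B_{\tau_1}},\dots,1_{B_{\tau_J}})=\lim t(H,\chi_n)=0 .$$
By Proposition \ref{char}(1), the product $\prod_j\E(1_{B_{\tau_j}}|\mZ)\circ\varphi_j$ vanishes $\lambda$-almost everywhere. So $I(1_{P_{\tau_1}},\dots,1_{P_{\tau_J}})=0$, and Proposition \ref{char}(2) applies.

There are only countably many patterns and types. Hence there is one null set $Z$ with the following properties.
\begin{enumerate}[(a)]
\item For every $H\in\mH$, no $x$ has $\varphi_j(x)\in P_{\tau_j}\setminus Z$ for all $j$.
\item $B_\tau\setminus Z\subseteq P_\tau$ for every type $\tau$.
\item If $a\in\N$ and $aB_\tau\subseteq B_{\tau'}$, then $a(P_\tau\setminus Z)\subseteq P_{\tau'}$.
\end{enumerate}
For (c), note that $\{y:ay\in P_{\tau'}\}$ belongs to $\mZ$ by (\ref{dilate}) and contains almost all of $B_\tau$. It therefore contains almost all of $P_\tau$.

\medskip
\textbf{Step 2: choosing a root.} Fix an integer $R>2d/\varepsilon$. Let $\mT$ be the finite set of types with $A_\tau\subseteq[R]$, and put $\kappa=\varepsilon/(2R|\mT|)$. Each $1_{P_\tau}$ can be approximated in $L^2$ by limit nilsequences. So Theorem \ref{model} gives a model such that
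$$\|1_{P_\tau}-\E(1_{P_\tau}|\pi)\|_2^2<\kappa\qquad(\tau\in\mT).$$
Write $\E(1_{P_\tau}|\pi)=\psi_\tau\circ\pi$ with $\psi_\tau:X\to[0,1]$ Borel. The left-hand side above equals $\int\psi_\tau(1-\psi_\tau)\,d\nu$. By Lemma \ref{smooth} we can choose $K$ such that $\int\psi_\tau K(1-\psi_\tau)\,d\nu<\kappa$ for all $\tau\in\mT$.

The function $K(1-\psi_\tau)$ is non-negative, bounded and continuous almost everywhere. Hence
\begin{align*}
\lim N_n^{-d}\sum_{y\in B_{\tau,n}}K(1-\psi_\tau)(\pi_n(y))&=\int_{B_\tau}K(1-\psi_\tau)\circ\pi\,d\mu\\
&\leq\int_{P_\tau}K(1-\psi_\tau)\circ\pi\,d\mu\\
&=\int\psi_\tau K(1-\psi_\tau)\,d\nu<\kappa .
\end{align*}
Fix an index $n=m$ at which the normalized sum on the left is less than $\kappa$ for all $\tau\in\mT$. Put $L=N_m$ and apply Theorem \ref{formula} to the functions $1-1_{P_\tau}$. The expected size of
$$\mathcal{E}(T)=\{(\tau,y):\tau\in\mT,\ y\in B_{\tau,m}\text{ primitive},\ Ty\notin P_\tau\}$$
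is less than $|\mT|\kappa L^d$. We can thus fix $T$ with
$$T([L]^d)\subseteq\Omega\setminus Z,\qquad |\mathcal{E}(T)|\leq|\mT|\kappa L^d .$$

\medskip
\textbf{Step 3: recoloring.} The box $[L]^d$ is the disjoint union of the rays $\{ay:1\leq a\leq a(y)\}$, where $y$ is primitive and $a(y)=\lfloor L/\|y\|_\infty\rfloor$. Let $\tau_y$ be the type $a\mapsto\chi_m(ay)$ on $[a(y)]$. Define
$$\chi'(ay)=\begin{cases}\chi_m(ay)&\text{if }Ty\in P_{\tau_y},\\ \chi(T(ay))&\text{otherwise.}\end{cases}$$

\textbf{Claim:} If $v\in[L]^d$ has type $\tau$ for $\chi'$, then $Tv\in P_\tau\setminus Z$.

Write $v=ay$ with $y$ primitive. All multiples of $v$ in the box lie on the ray of $y$. If $Ty\in P_{\tau_y}$, then $ab\leq a(y)$ and $\tau_y(ab)=\tau(b)$ for all $b\in A_\tau$. Thus $aB_{\tau_y}\subseteq B_\tau$, and (c) gives $Tv\in P_\tau$. If $Ty\notin P_{\tau_y}$, then $\chi(bTv)=\chi'(bv)=\tau(b)$ for all $b\in A_\tau$. So $Tv\in B_\tau$ and (b) applies. This proves the claim.

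Suppose that $x=(x_1,\dots,x_k)$ is a copy of some $H\in\mH$ in $\chi'$. By the claim,
$$\varphi_j(Tx_1,\dots,Tx_k)=T\varphi_j(x)\in P_{\tau_j}\setminus Z$$
for all $j$, which contradicts (a). Hence $\chi'$ is $\mH$-free.

Finally we count the changes. On rays with $a(y)\leq R$ there are at most $R|\mathcal{E}(T)|\leq\varepsilon L^d/2$ of them. Since $d\geq2$, the other rays contain at most
$$\sum_{1\leq i\leq L/R}d\,i^{d-1}\cdot\frac Li\leq dL\Big(\frac LR\Big)^{d-1}<\frac{\varepsilon L^d}2$$
points in total. So $\chi'$ differs from $\chi_m$ at no more than $\varepsilon L^d$ points, contrary to the choice of $\chi_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{interval}]
Given $\chi:[N]\to[r]$, put $\tilde\chi(y_1,y_2)=\chi(y_1)$ on $[N]^2$. Then $t(H,\tilde\chi)\leq C_H\,t(H,\chi)$ for a constant $C_H$. Take $\mH_0$ and $\delta$ from Theorem \ref{main} with $d=2$, and assume that $C_H\,t(H,\chi)<\delta$ for all $H\in\mH_0$. We obtain an $\mH$-free coloring $\tilde\chi'$ that differs from $\tilde\chi$ at no more than $\varepsilon N^2$ points.

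For some $b\in[N]$, the coloring $\chi'=\tilde\chi'(\cdot,b)$ differs from $\chi$ at no more than $\varepsilon N$ points. Suppose that $x$ is a copy of $H\in\mH$ in $\chi'$, and choose $v\in\Z^k$ with $\psi_i(v)=1$ for all $i$. Then $((x_j,bv_j))_{j=1}^k$ is a copy of $H$ in $\tilde\chi'$, which is impossible.
\end{proof}

\section{Counterexamples}
\begin{proof}[Proof of Theorem \ref{counter}(1)]
Let $S(M)$ be the periodic set of positive integers that have a divisor in $(M,2M]$. Besicovitch \cite{Bes} proved that the density of $S(M)$ has lower limit zero as $M\to\infty$. We can therefore choose $2\leq M_1<M_2<\cdots$ such that $S(M_j)$ has density less than $2^{-j}/10$ and $\bigcup_{j<n}S(M_j)$ contains at most a quarter of $[2M_n]$.

Let $\mH$ consist of the patterns with forms $x_1,x_2,q(x_1-x_2)$, where $q\in\bigcup_j(M_j,2M_j]$, the third color is blue and the first two colors are arbitrary. Color $[2M_n]$ red on $\bigcup_{j<n}S(M_j)$ and blue elsewhere. Any fixed $H\in\mH$ has no copies once $n$ is large. On the other hand, taking $x=(2,1)$ shows that an $\mH$-free coloring of $[2M_n]$ is red on $(M_n,2M_n]$. So at least a quarter of the points must be changed.
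\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(2)]
For a two-coloring, say that $(a;e)$ \emph{alternates} if consecutive terms of $a,a+e,a+2e,a+3e$ have different colors. Let $\mH$ be the set of colorings of the progression $(a+je)_{j=0}^{15}$ that violate one of the following rules.
\begin{enumerate}
\item[(R1)] If $(a;e)$ alternates, then $(a+e;e)$ alternates.
\item[(R2)] If $(a;2e)$ alternates, then $(a+e;4e)$ or $(a+3e;4e)$ alternates.
\end{enumerate}

For $x\in\N$ let $v(x)$ be the $2$-adic valuation of $x$, and let $f(x)\in\{1,3\}$ be the odd part of $x$ modulo $4$. For this coloring, $(a;e)$ alternates if and only if $v(e)=v(a)+1$. Indeed, in that case every step changes the color, and if $v(e)$ is larger no step does. If $v(e)\leq v(a)$, then some $b\in\{a,a+e\}$ has $v(b)=v(e)$. Then $f(b+2e)\neq f(b)$, which excludes alternation.

It follows that $f$ satisfies (R1). It also satisfies (R2), because if $v(a)=v(e)$ then one of $a+e$ and $a+3e$ has valuation $v(e)+1$.

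Let $G=\Z/(17\cdot2^n)\Z$. Put $\chi_n(x)=f(\bar x)$, where $\bar x\in[2^n]$ represents $x$ modulo $2^n$. For a positive integer $x$ we have $\chi_n(x)=f(x)$ unless $2^{n-1}$ divides $x$. So every copy of a pattern in $\mH$ contains a multiple of $2^{n-1}$. This gives $t(H,\chi_n)\leq16\cdot2^{1-n}$.

Let $\chi'$ be a coloring of $G$ with no proper copies. Every $16$-term progression in $G$ whose difference is a power of $2$ is proper, so it obeys both rules. Suppose that $(a;2)$ alternates for $\chi'$. Applying (R2) repeatedly, we find $a'$ such that $(a';2^n)$ alternates. By (R1), the colors then alternate along the whole cycle $a'+2^nG$. This is impossible, since the cycle has length $17$.

Thus no $(a;2)$ alternates for $\chi'$, whereas $(a;2)$ alternates for $\chi_n$ whenever $a$ is odd. There are $|G|/2$ such quadruples, and each point lies in at most four of them. Hence $\chi'$ and $\chi_n$ differ in at least $|G|/8$ points.
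\end{proof}

\appendix
\section{Results about linear patterns and nilsequences}
We collect the published results used above. The first is due to Kr\'al', Serra and Vena \cite{KSV}; see also \cite{Shap}. The case $J=k$ is trivial.

\begin{thm}[Arithmetic removal]\label{removal}
For $J\geq k$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Let $\F$ be a finite field, let $M$ be a $(J-k)\times J$ matrix of full rank over $\F$, and let $E_1,\dots,E_J\subseteq\F$. If $My=0$ has at most $\delta|\F|^k$ solutions in $\prod_jE_j$, then all of them can be destroyed by deleting at most $\varepsilon|\F|$ points from each $E_j$.
\end{thm}

The next result is due to Green and Tao \cite{GTl}. For this form see \cite[Section 2]{GW}. The order of the norm is not optimal.

\begin{thm}[Generalized von Neumann inequality]\label{vonN}
Let $\varphi_1,\dots,\varphi_J$ be non-zero, pairwise non-proportional linear forms in $k$ variables over $\F_p$. If $f_1,\dots,f_J:\F_p^d\to\mathbb{C}$ are bounded by $1$, then
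$$\Big|\E_{x\in(\F_p^d)^k}\prod_jf_j(\varphi_j(x))\Big|\leq\min_j\|f_j\|_{U^{J+1}(\F_p^d)}.$$
\end{thm}

\begin{thm}[Inverse theorem, Green, Tao and Ziegler \cite{GTZ}]\label{inverse}
For $s\geq1$ and $\delta>0$ there are a finite set of nilmanifolds and constants $c,C>0$ with the following property. If $f:[N]\to\mathbb{C}$ is bounded by $1$ and $\|f\|_{U^{s+1}[N]}\geq\delta$, then
$$\big|\E_{y\in[N]}f(y)\overline{F(a^yu\Gamma)}\big|\geq c$$
for one of these nilmanifolds $\fg/\Gamma$, some $a,u\in\fg$, and some $C$-Lipschitz function $F$ bounded by $1$.
\end{thm}

\begin{thm}[Quantitative Leibman theorem, Green and Tao \cite{GTq}]\label{leibman}
Let $\fh/\Lambda$ be a nilmanifold and let $g_n:\Z^D\to\fh$ be polynomial maps of bounded degree. Then one of the following holds.
\begin{enumerate}
\item For every $q$ and every $w\in C_c(\R^D\times(\Z/q\Z)^D\times\fh/\Lambda)$,
$$\lim N_n^{-D}\sum_{t\in\Z^D}w\big(t/N_n,\ t\bmod q,\ g_n(t)\Lambda\big)=\int w .$$
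\item There is a non-zero rational Lie homomorphism $\eta:\fh\to\R$ such that, for most $n$, each coefficient of degree $i\geq1$ of $\eta\circ g_n$ is within $O(N_n^{-i})$ of an integer.
\end{enumerate}
\end{thm}
\begin{proof}
This is the limit form of \cite[Theorem 8.6]{GTq} for boxes with equal sides. We indicate the translation. If the degrees are at most $s$, then the $g_n$ are adapted to the rational filtration whose $i$-th term is the $\lceil i/s\rceil$-th term of the lower central series.

If (1) fails, there are $c>0$, $q\in\N$ and integer vectors $t_n=O(N_n)$ such that $g_n(qt+t_n)\Lambda$, for $t\in[\lfloor cN_n\rfloor]^D$, does not equidistribute in the limit. The cited theorem gives non-trivial horizontal characters of bounded size, so one character works for most $n$. After multiplying it by an integer to pass from binomial to monomial coefficients, we obtain (2) for $g_n(qt+t_n)$. The substitution $t\mapsto(t-t_n)/q$ preserves the bounds $O(N_n^{-i})$ and introduces only bounded denominators. Multiplying by another integer gives (2).
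\end{proof}

\end{document}
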